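\documentclass[10pt,a4paper]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{theorem}{Theorem}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}
\newtheorem{remark}[thm]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\dg}{\dot\gamma}
\newcommand{\ehzcap}{c_{_{\rm EHZ}}}
\newcommand{\Sys}{\mathrm{Sys}}
\newcommand{\ind}{\mathrm{ind}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\cH}{\check H}

\title{Cuts additivity and the Zoll property for arbitrary convex bodies}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Haim-Kislev proved that on a generalized Zoll convex body with unique characteristics, the Ekeland--Hofer--Zehnder capacity is additive under hyperplane cuts. We prove this for every generalized Zoll body, together with a sharp inequality valid for all convex bodies. We show that the topological hypothesis in her converse theorem is, in its homological form, necessary, and that it can be dropped if the body is centrally symmetric, $C^1$, or strictly convex. Whether it can always be dropped remains open. We also answer questions of Matijevi\'c about the space of systoles, show that the pentagon product is not generalized Zoll, and prove a conjecture of Chaidez and Tanny.
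\end{abstract}

\section{Introduction and results}

Equip $\R^{2n}$ with its standard complex structure $J$ and the symplectic form $\omega(u,v)=\langle Ju,v\rangle$. Let $K\subset\R^{2n}$ be a convex body, with support function $h_K$ and outer normal cones $N_K(x)$. A \emph{closed characteristic} is a nonconstant Lipschitz loop $\gamma$ in $\partial K$ with $-J\dg\in N_K(\gamma)$ almost everywhere. The least action of such a loop is the Ekeland--Hofer--Zehnder capacity $\ehzcap(K)$, and the loops attaining it are the \emph{systoles}.

A smooth body is \emph{Zoll} if its boundary is foliated by systoles. Such bodies locally maximize the systolic ratio
\[
\rho_{\rm sys}(K)=\frac{\ehzcap(K)^n}{n!\,\mathrm{Vol}(K)},
\]
see \cite{ABHS,AB}. The counterexample to Viterbo's conjecture \cite{HKO} is a polytope, which is one reason to seek a version of the Zoll property that requires no smoothness. This paper compares the two versions that have been proposed.

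\subsection{Comparing the topological and dynamical extensions}

Fix a field $\F$. We use Alexander--Spanier cohomology $\cH^*$ with coefficients in $\F$, and call a space \emph{acyclic} if it has the cohomology of a point. The Fadell--Rabinowitz index of an $S^1$-space $X$ is $\ind X=\sup\{k:e^{k-1}\neq0\}$, where $e\in\cH^2_{S^1}(X)$ is the Euler class.

Let $\Sys(K)$ be the $S^1$-space of parametrized systoles. Matijevi\'c \cite{Mat25} calls $K$ \emph{generalized Zoll} if $\ind\Sys(K)\ge n$. He shows that this is equivalent to $c_1(K;\F)=c_n(K;\F)$, where the $c_k$ are the spectral invariants of Ekeland and Hofer \cite{EH87}, which agree with the Gutt--Hutchings capacities \cite{Mat24}. (These papers work over $\Z_2$ and note that any field can be used.) For smooth strongly convex bodies, the equivalence of $c_1=c_n$ with the Zoll property is due to Ginzburg, G\"urel and Mazzucchelli \cite{GGM}.

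The second version is due to Haim-Kislev. If a hyperplane cuts $K$ into convex bodies $K_1,K_2$, then
\begin{equation}\label{subadd}
\ehzcap(K)\le\ehzcap(K_1)+\ehzcap(K_2)
\end{equation}
by \cite[Theorem 1.8]{HK19}, and $K$ is \emph{cuts additive} \cite{HK25} if equality holds for every cut. Theorem 1 of \cite{HK25} says that generalized Zoll bodies are cuts additive, provided that only one characteristic passes through each boundary point. We remove this hypothesis and make the statement quantitative.

\begin{theorem}[Zoll bodies are additive]\label{T1}
Every generalized Zoll convex body is cuts additive. Moreover, for every convex body $K\subset\R^{2n}$ and every hyperplane cut,
\begin{equation}\label{superadd}
\ehzcap(K_1)+\ehzcap(K_2)\le c_n(K;\Z_2).
\end{equation}
\end{theorem}

The first assertion holds over every field. Inequality \eqref{superadd} is sharp (Example~\ref{ellEx}). For the ball it is a case of a theorem of Zehmisch \cite{Zeh}, and Cant \cite{Cant} has a related bound in terms of the spectral diameter.

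For a unit vector $v$ and $h\in I_v:=(-h_K(-v),h_K(v))$, let
\[
\Lambda_{v,h}=\{\gamma\in\Sys(K):\ \langle\gamma(0),v\rangle=h,\ \ \gamma(t)-\gamma(0)\in\R_{>0}Jv\text{ for some }t\}.
\]
These are the systoles which split along the hyperplane $\{\langle\cdot,v\rangle=h\}$ into systoles of the two pieces. Theorem 2 of \cite{HK25} says that a cuts additive body is generalized Zoll if all $\Lambda_{v,h}$ are contractible. With acyclicity in place of contractibility, this turns out to be a characterization. Write $\ev(\gamma)=\gamma(0)$.

\begin{theorem}[Structure of generalized Zoll bodies]\label{T2}
Every convex body $K\subset\R^{2n}$ satisfies $\ind\Sys(K)\le n$, and the following are equivalent.
\begin{enumerate}
\item[(i)] $K$ is generalized Zoll.
\item[(ii)] $\ev^*:\cH^{2n-1}(\partial K)\to\cH^{2n-1}(\Sys(K))$ is nonzero.
\item[(iii)] $K$ is cuts additive and every $\Lambda_{v,h}$ is acyclic.
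\item[(iv)] $\ev^*:\cH^*(\partial K)\to\cH^*(\Sys(K))$ is an isomorphism.
\end{enumerate}
In particular, a systole passes through every boundary point of a generalized Zoll body.
\end{theorem}

This answers Questions 1 and 3 and the first part of Question 2 of \cite{Mat25}, where the general bound on the index was $4n^3$. The last assertion was also left open in \cite{HK25}.

Next we give converses that need no information about the topology of $\Lambda_{v,h}$. Such a converse was known for bodies that are both smooth and strictly convex \cite[Corollary 1.3]{HK25}. Say that an arc of a systole \emph{slides} if a nontrivial translate of it is again a characteristic arc in $\partial K$.

\begin{theorem}[Additive bodies are Zoll]\label{T3}
Suppose that $\partial K$ is $C^1$, or that $K$ is strictly convex, or, more generally than the latter, that no systole consists of two complementary sliding arcs. Then $K$ is cuts additive if and only if it is generalized Zoll.
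\end{theorem}

With central symmetry no regularity is needed, and it suffices to test the central cuts. Call a systole of period $1$ \emph{symmetric} if $\gamma(t+\frac12)=-\gamma(t)$.

\begin{theorem}[The centrally symmetric case]\label{T4}
For a convex body $K=-K$ the following are equivalent.
\begin{enumerate}
\item[(a)] $K$ is generalized Zoll.
\item[(b)] $K$ is cuts additive.
\item[(c)] Equality holds in \eqref{subadd} for all hyperplanes through the origin.
\item[(d)] Every point of $\partial K$ lies on a symmetric systole.
\end{enumerate}
\end{theorem}

\subsection{Examples}

\begin{example}[Ellipsoids]\label{ellEx}
Cut the ellipsoid $E(b_1,\dots,b_n)$, where $b_1\le\dots\le b_n\le2b_1$, by $\{\mathrm{Re}\,z_n=0\}$. Each half contains a symplectic image of $rE(b_1,\dots,b_{n-1},b_n/2)$ for every $r<1$ (see \cite[Section 3.1]{Sch}), so its capacity is at least $b_n/2$. Testing definition \eqref{ck} below on the circles $e^{2\pi tJ}z$ gives $c_k\le b_k$ for $k\le n$. Hence \eqref{superadd} is an equality here, and $c_n$ cannot be replaced by $c_{n-1}$.
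\end{example}

\begin{example}[The pentagon product]
Let $P$ be the regular pentagon and $T$ its rotation by a right angle. It is left open in \cite{HK25} whether the Lagrangian product $P\times T$ of \cite{HKO} is generalized Zoll.
\begin{proposition}\label{pentProp}
The body $P\times T$ is not generalized Zoll.
\end{proposition}
\end{example}

\begin{example}[Quaternionic symmetry]
Let $Q$ be the quaternion group, acting on $\R^4$ through $J$ and an orthogonal complex structure $\mathbf j$ that anticommutes with $J$. Chaidez and Tanny \cite{CT} proved that $\rho_{\rm sys}\le1$ for $Q$-invariant convex bodies. Theorem~\ref{T4} yields their ``Zoll Optimizers'' conjecture on the equality case.
\begin{proposition}\label{QProp}
A $Q$-invariant convex body $K\subset\R^4$ with $\rho_{\rm sys}(K)=1$ is generalized Zoll.
\end{proposition}
\end{example}

\subsection{Further discussion}

The statement one would most like is that cuts additivity and the generalized Zoll property agree for all convex bodies. We prove one implication in full, but we have neither proved nor disproved the other in general. A counterexample could not be centrally symmetric or $C^1$, and it would carry a systole made of two sliding arcs. For smooth bodies, Theorem~\ref{T3} removes strict convexity from the known equivalence of cuts additivity with the Zoll property, which is a part of \cite[Conjecture 1.17]{HK25}.

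\medskip
\noindent{\bf Structure of the paper:}
Section~\ref{S2} introduces the chord maps and a variational problem for arcs. Section~\ref{S3} shows that cuts additivity is equivalent to surjectivity of the chord maps. Theorems~\ref{T1} and~\ref{T2} are proved in Section~\ref{S4}, and Theorems~\ref{T3} and~\ref{T4} in Section~\ref{S5}. The appendix contains the proofs of Propositions~\ref{pentProp} and~\ref{QProp}.

\section{Non-smooth systoles and their chords}\label{S2}

Unless stated otherwise, $0\in\mathrm{int}\,K$ and $\ehzcap(K)=1$. Let $H$ be the square of the gauge of $K$, let $H^*$ be its Legendre transform, and put $L(v)=H^*(-Jv)=\frac14h_K(-Jv)^2$. The \emph{chord} of a $W^{1,2}$ path $\eta:[a,b]\to\R^{2n}$ is $\eta(b)-\eta(a)$. Define the translation invariant quantities
\[
\A(\eta)=\tfrac12\int\omega(\eta-\eta(a),\dot\eta),\qquad
\Phi_K(\eta)=\tfrac12\int h_K(-J\dot\eta),\qquad
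\Psi(\eta)=\int L(\dot\eta)-\A(\eta).
\]
Thus $\A(\eta)$ is the action of the loop obtained by closing $\eta$ with a segment. We write $\alpha\#\beta$ for $\alpha$ followed by the appropriate translate of $\beta$. If the chords are $w,w'$, then
\begin{equation}\label{concat}
\A(\alpha\#\beta)=\A(\alpha)+\A(\beta)+\tfrac12\omega(w,w').
\end{equation}
By Cauchy--Schwarz, $\Phi_K(\eta)^2\le(b-a)\int L(\dot\eta)$.

An \emph{orbit} is a Lipschitz solution of $\dg\in J\partial H(\gamma)$, equivalently of $\gamma\in\partial H^*(-J\dg)$. The second form shows that for any path $\alpha$ the set
\[
\mathcal T(\alpha)=\{x:\alpha+x\text{ is an orbit}\}
\]
is compact and convex. Along an orbit the \emph{energy} $H(\gamma)$ is constant, and it equals both $L(\dg)$ and $\frac12\omega(\gamma,\dg)$ almost everywhere. Hence
\begin{equation}\label{orbitPsi}
\Psi(\gamma|_{[0,t]})=\tfrac12\omega(\gamma(0),\gamma(t)).
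\end{equation}
\emph{Periodic} will mean $1$-periodic. The space $\Sys(K)$ consists of the periodic orbits of energy $1$. It is compact in the $C^0$ topology \cite{Mat25}, and $S^1=\R/\Z$ acts on it by time shifts. Every periodic orbit is a nonnegative multiple of a systole. For a systole, $\Phi_K(\gamma|_{[0,t]})=t$.

We use Clarke's dual action principle \cite{Cla,AO} in the following form.
\begin{enumerate}
\item[(C1)] For every convex body $K'$ and every nonconstant loop $\eta$, the number $\Phi_{K'}(\eta)$ is positive, is unchanged by translating $K'$, and satisfies $\ehzcap(K')\A(\eta)\le\Phi_{K'}(\eta)^2$.
\item[(C2)] A loop on $[0,1]$ has $\Psi\ge0$, with equality exactly for translates of periodic orbits.
\end{enumerate}

A closed path on an interval of length $t$ has $\Psi\ge(1-t)\int L$, by (C1). So a systole cannot split into two closed paths, and for $0<t<1$ we may define the \emph{chord map}
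\[
f_t:\Sys(K)\to S^{2n-1},\qquad f_t(\gamma)=\frac{\gamma(t)-\gamma(0)}{|\gamma(t)-\gamma(0)|}.
\]

For $0<t<1$ let
\[
u_t(w)=\inf\{\Psi(\alpha):\ \alpha:[0,t]\to\R^{2n},\ \alpha(0)=0,\ \alpha(t)=w\},
\]
and let $M(w,t)$ be the set of minimizers. Closing $\alpha$ with a segment and applying (C1) gives $\A(\alpha)\le(\Phi_K(\alpha)+C|w|)^2$, whence
\begin{equation}\label{coercive}
\Psi(\alpha)\ge\tfrac{1-t}{2}\int L(\dot\alpha)-C_t|w|^2 .
\end{equation}
Since $\Psi$ is weakly lower semicontinuous, its sublevel sets among paths with $\alpha(0)=0$ and $|\alpha(t)|\le R$ are $C^0$-compact. In particular $M(w,t)$ is nonempty and compact. By (C2), $u_t(w)+u_{1-t}(-w)\ge0$. If a periodic orbit has $\gamma(t)-\gamma(0)=w$, then equality holds and both of its arcs are minimizers.

\begin{lemma}\label{valueLemma}
Suppose that every $f_t$ is surjective.
\begin{enumerate}
\item[(a)] We have $u_t(w)=-u_{1-t}(-w)$. For all $\alpha\in M(w,t)$ and $\beta\in M(-w,1-t)$, the loop $\alpha\#\beta$ is a translate of a periodic orbit.
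\item[(b)] All periodic orbits with $\gamma(t)-\gamma(0)=w$ have the same energy $E(w,t)$.
\item[(c)] The functions $u$ and $E$ are continuous, $\partial_tu=-E$, and $u$ is locally Lipschitz.
\end{enumerate}
\end{lemma}

\begin{proof}
By scaling, every $w$ is the chord at time $t$ of a periodic orbit. This gives (a), in view of (C2). Consequently $L(\dot\alpha)$ and $L(\dot\beta)$ equal the same constant for all pairs $\alpha,\beta$, which gives (b).

The length $|\gamma(t)-\gamma(0)|$ is bounded below for $\gamma\in\Sys(K)$ and $t$ in a compact subset of $(0,1)$. So $E$ is locally bounded. Compactness of $\Sys(K)$, (b) and \eqref{orbitPsi} now show that $E$ and $u$ are continuous. Minimizers have locally bounded speed, and adding a linear path to a minimizer shows that $u$ is locally Lipschitz in $w$. Reparametrizing a minimizer linearly gives
\[
u_{t'}(w)-u_t(w)\le-(t'-t)\tfrac{t}{t'}E(w,t).
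\]
Exchanging $t$ and $t'$ gives the matching lower bound, so $\partial_tu=-E$.
\end{proof}

\section{A chord criterion for cuts additivity}\label{S3}

Fix a unit vector $v$. For $h\in I_v$ put $K_1=K\cap\{\langle\cdot,v\rangle\ge h\}$, $K_2=K\cap\{\langle\cdot,v\rangle\le h\}$ and $a_i=\ehzcap(K_i)$. These capacities are continuous in $h$. As $h\to h_K(v)$ we have $a_1\to0$, since $K_1$ lies in the product of a thin rectangle and a fixed cube. Likewise $a_2\to0$ at the other end of $I_v$.

Let $\alpha,\beta$ be paths with chords $\ell Jv$ and $-\ell Jv$, where $\ell>0$, and let $\hat\alpha,\hat\beta$ be their closures by segments. Since $h_{K_i}\le h_K$, $h_{K_1}(-v)=-h$ and $h_{K_2}(v)=h$,
\begin{equation}\label{closing}
0<\Phi_{K_1}(\hat\alpha)\le\Phi_K(\alpha)-\tfrac12h\ell,\qquad
0<\Phi_{K_2}(\hat\beta)\le\Phi_K(\beta)+\tfrac12h\ell .
\end{equation}
A systole with $\gamma(t)-\gamma(0)=\ell Jv$ and $\langle\gamma(0),v\rangle=h$ satisfies, by \eqref{orbitPsi},
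\begin{equation}\label{area}
\Psi(\gamma|_{[0,t]})=\tfrac12h\ell,\qquad \A(\gamma|_{[0,t]})=t-\tfrac12h\ell .
\end{equation}
The next lemma is \cite[Proposition 1.4]{HK25}. We include a proof along the same lines.

\begin{lemma}\label{cutLemma}
One has $a_1+a_2=1$ if and only if $\Lambda_{v,h}\ne\emptyset$. For $\gamma\in\Lambda_{v,h}$ with $f_t(\gamma)=Jv$, one has $\A(\gamma|_{[0,t]})=a_1$.
\end{lemma}

\begin{proof}
Let $\alpha,\beta$ be the two arcs of $\gamma\in\Lambda_{v,h}$. By \eqref{closing} and \eqref{area}, $0<\Phi_{K_1}(\hat\alpha)\le\A(\alpha)$, so $a_1\le\A(\alpha)$ by (C1). Similarly $a_2\le\A(\beta)=1-\A(\alpha)$. By \eqref{subadd} both are equalities.

Conversely, let $a_1+a_2=1$ and let $\gamma_1$ be a systole of $K_1$. Write $-J\dg_1=\nu-\lambda v$, where $\nu\in N_K(\gamma_1)$ and $\lambda\ge0$ is measurable and vanishes unless $g:=\langle\gamma_1,v\rangle-h$ vanishes. The function $\lambda$ is bounded because the hyperplane meets $\mathrm{int}\,K$. Since $a_1<1$, the loop $\gamma_1$ is not a characteristic of $K$, so $\ell_1:=\int\lambda>0$. Start $\gamma_1$ on the hyperplane, and set $\mu(s)=\int_0^s\lambda$ and $\alpha=\gamma_1+\mu Jv$. Then $\alpha$ has chord $\ell_1Jv$ and $-J\dot\alpha=\nu$. As $\lambda g=0$, integration by parts gives
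\[
\Phi_K(\alpha)=\tfrac12\int\langle\nu,\gamma_1\rangle=a_1+\tfrac12h\ell_1,\qquad
\A(\alpha)=a_1+\tfrac12\int(\lambda g-\mu\dot g)=a_1 .
\]
In the same way we get $\beta$ with chord $-\ell_2Jv$, $\Phi_K(\beta)=a_2-\frac12h\ell_2$ and $\A(\beta)=a_2$. Applying (C1) to $(\alpha/\ell_1)\#(\beta/\ell_2)$ gives
\[
a_1\ell_1^{-2}+a_2\ell_2^{-2}\le(a_1\ell_1^{-1}+a_2\ell_2^{-1})^2,
\]
which forces $\ell_1=\ell_2$. So $\alpha\#\beta$ has $\Phi_K=\A=1$. Reparametrized so that $L\equiv1$, it is a translate of a systole $\gamma$, by (C2). Comparing $\Phi_K(\alpha)-\A(\alpha)$ with \eqref{area} shows that $\langle\gamma(0),v\rangle=h$.
\end{proof}

\begin{lemma}\label{uniqueLemma}
Let $\gamma,\gamma'\in\Sys(K)$ have chords $\ell Jv,\ell'Jv$ at times $t,t'$, with $\ell,\ell'>0$, and suppose that $\A(\gamma|_{[0,t]})=\A(\gamma'|_{[0,t']})=a\in(0,1)$. Then $\ell=\ell'$, $t=t'$ and $\langle\gamma(0),v\rangle=\langle\gamma'(0),v\rangle$.
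\end{lemma}

\begin{proof}
Apply (C1) to $(\gamma|_{[0,t]}/\ell)\#(\gamma'|_{[t',1]}/\ell')$:
\[
\frac t\ell+\frac{1-t'}{\ell'}\ge\Big(\frac a{\ell^2}+\frac{1-a}{\ell'^2}\Big)^{1/2}\ge\frac a\ell+\frac{1-a}{\ell'} .
\]
Add the same inequality with $\gamma$ and $\gamma'$ exchanged. Both outer sides sum to $1/\ell+1/\ell'$, so equality holds throughout. Hence $\ell=\ell'$ and $t=t'$, and \eqref{area} gives the last claim.
\end{proof}

\begin{proposition}\label{chordProp}
$K$ is cuts additive if and only if $f_t$ is surjective for every $0<t<1$. In this case each $\Lambda_{v,h}$ equals $f_t^{-1}(Jv)$ for some $t$.
\end{proposition}

\begin{proof}
Suppose that all $f_t$ are surjective. By Lemma~\ref{valueLemma} and \eqref{area}, all systoles in $f_t^{-1}(Jv)$ have the same chord length $\ell=E(Jv,t)^{-1/2}$ and the same height $\langle\gamma(0),v\rangle=2u_t(\ell Jv)/\ell=:h(t)$, and $h(t)$ is continuous. The vector $p=-J\dg$ is bounded, satisfies $h_K(p)=\langle p,\gamma\rangle=2$, and has $\int_0^tp=\ell v$. Therefore
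\[
\ell\,h_K(v)\le2t,\qquad \ell\,h(t)=\int_0^t\langle p,\gamma(0)\rangle=2t-O(t^2),
\]
and so $h(t)\to h_K(v)$ as $t\to0$. The complementary arc shows that $h(t)\to-h_K(-v)$ as $t\to1$. Thus $h(t)$ takes every value in $I_v$, and Lemma~\ref{cutLemma} applies.

Now let $K$ be cuts additive. By Lemmas~\ref{cutLemma} and~\ref{uniqueLemma}, $\Lambda_{v,h}$ is nonempty and its elements have $f_t=Jv$ at a single common time $t=t(h)$. This function is continuous. Indeed, as $h_k\to h\in I_v$, a limit of systoles in $\Lambda_{v,h_k}$ has an arc $\gamma|_{[0,t]}$ of area $a_1\in(0,1)$. So $0<t<1$, the chord is nonzero, and the limit lies in $\Lambda_{v,h}$.

Let $h\to h_K(v)$ and pass to a limit. We get $t_0=\lim t(h)$ and a systole whose arc on $[0,t_0]$ has area $0$ and chord $\ell Jv$, where $t_0=\frac12h_K(v)\ell$. If $t_0>0$, replace this arc by the segment traversed at constant speed. The segment has $L\equiv1$ and area $0$, so by (C2) the new loop is a translate of a systole. Hence $Jv$ lies in the image of $f_t$ for $0<t\le t_0$. At the other end of $I_v$ we similarly get a limit $t_1$ of $t(h)$ and cover all $t_1\le t<1$. The remaining times are values of $t(h)$.

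The last claim holds because the time is constant on $\Lambda_{v,h}$ and the height is constant on $f_t^{-1}(Jv)$.
\end{proof}

\section{From Zoll to cuts additivity}\label{S4}

We use standard properties of Alexander--Spanier cohomology \cite{Spa}: tautness, continuity, the K\"unneth formula for compact pairs, and the Vietoris--Begle theorem. The latter says that a surjection of compact Hausdorff spaces with acyclic fibers induces an isomorphism in cohomology.

The chord maps are not $S^1$-equivariant. The key step is that they are homotopic to an equivariant map. It rests on rearranging the arcs of a minimizer, a technique from \cite{HK19}.

\begin{proposition}\label{fourierProp}
There is an $S^1$-equivariant map $\Sys(K)\to S^{2n-1}$, for the Hopf action on the sphere, which is homotopic to every $f_t$ and to $\ev/|\ev|$.
\end{proposition}

\begin{proof}
Let $\gamma\in\Sys(K)$. Exchanging two adjacent arcs with chords $w,w'$ preserves $\int L$, and lowers $\A$ by $\omega(w,w')$ according to \eqref{concat}. So $\omega(w,w')\ge0$ by (C2).

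Put $d(\theta)=\gamma(\theta+\frac12)-\gamma(\theta)$. For $\theta<\theta'<\theta+\frac12$, the times $\theta,\theta',\theta+\frac12,\theta'+\frac12$ divide $\gamma$ into four arcs with chords $w_1,\dots,w_4$ summing to zero. Then
\[
\omega(d(\theta),d(\theta'))=\omega(w_1+w_2,w_2+w_3)=\omega(w_1,w_2)+\omega(w_3,w_4)\ge0 .
\]
Since $d(\theta+\frac12)=-d(\theta)$, it follows that
\begin{equation}\label{positivity}
\sin\big(2\pi(\theta'-\theta)\big)\,\omega(d(\theta),d(\theta'))\ge0\qquad\text{for all }\theta,\theta'.
\end{equation}

The left side does not vanish identically. Indeed, the loop $m(\theta)=\frac12(\gamma(\theta)+\gamma(\theta+\frac12))$ has period $\frac12$, so (C1) and convexity of $L$ give $\A(m)\le\frac12\int_0^1L(\dot m)\le\frac12$. Since $1=\A(\gamma)=\A(m)+\frac14\A(d)$, we get $\A(d)>0$. Thus $\omega(d(\theta),d(\theta'))\not\equiv0$.

Let $a=\int_0^1\cos(2\pi\theta)d(\theta)\,d\theta$ and $b=\int_0^1\sin(2\pi\theta)d(\theta)\,d\theta$. Then $\omega(a,b)$ is half the double integral of the left side of \eqref{positivity}, so it is positive. Also $\omega(d(0),b)\ge0$ by \eqref{positivity}. The map
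\[
G(\gamma)=\int_0^1e^{-2\pi\theta J}d(\theta)\,d\theta=a-Jb
\]
is equivariant, and $\omega(G(\gamma),b)=\omega(a,b)+|b|^2>0$. Hence the segment from $d(0)\ne0$ to $G(\gamma)$ avoids the origin, and $G/|G|$ is homotopic to $f_{1/2}$.

Finally, $\gamma(\frac12)-s\gamma(0)\neq0$ for $0\le s\le1$, because $\gamma(0)$ and $\gamma(\frac12)$ are distinct points of $\partial K$. So $f_{1/2}$ is homotopic to $\gamma\mapsto\gamma(\frac12)/|\gamma(\frac12)|$, and hence to $\ev/|\ev|$.
\end{proof}

Let $\kappa\in\cH^{2n-1}(\Sys(K))$ be the pullback of the fundamental class of the sphere under these maps. Condition (ii) of Theorem~\ref{T2} says that $\kappa\ne0$.

\begin{lemma}\label{acyclicLemma}
If $\kappa\neq0$, then every $M(w,t)$ is acyclic.
\end{lemma}

\begin{proof}
The idea is to contract $F=M(w,t)$ by replacing longer and longer initial arcs with arcs of periodic orbits. The class $\kappa$ serves in place of a continuous choice of these orbits.

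Since $\kappa\ne0$, all chord maps are surjective and Lemma~\ref{valueLemma} applies. In particular the elements of $F$ have a common Lipschitz constant. Fix $z\in\cH^k(F)$. By tautness of the diagonal in $F\times F$, there is $\delta>0$ such that $\delta$-close maps into $F$ pull $z$ back to the same class. Choose $\varepsilon\in(0,t)$ so that any two elements of $F$ which agree on $[\varepsilon,t]$ are $\delta$-close.

Let $D=\{r\gamma:0\le r\le R,\ \gamma\in\Sys(K)\}$ and $\partial D=R\cdot\Sys(K)$. Take $R$ so large that $|\eta(s)-\eta(0)|>|\alpha(s)|$ for all $\eta\in\partial D$, $\alpha\in F$ and $s\in[\varepsilon,t]$. Define
\[
\rho:[\varepsilon,t]\times F\times D\to\R^{2n},\qquad\rho(s,\alpha,\eta)=\eta(s)-\eta(0)-\alpha(s),
\]
and let $P=\rho^{-1}(0)$. Arcs of periodic orbits are minimizers, so by \eqref{concat} the formula
\[
m(s,\alpha,\eta)=(\eta-\eta(0))|_{[0,s]}\,\#\,\alpha|_{[s,t]}
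\]
defines a continuous map $m:P\to F$. Extend $m^*z$ to a neighborhood of $P$ and multiply it by the $\rho$-pullback of the generator of $\cH^{2n}(\R^{2n},\R^{2n}\setminus0)$. By excision we obtain a class
\[
\zeta\in\cH^{k+2n}\big([\varepsilon,t]\times F\times(D,\partial D)\big).
\]
This construction commutes with restriction to a slice $s=\mathrm{const}$, and the restrictions of $\zeta$ to all slices agree.

At $s=\varepsilon$ the map $m$ is $\delta$-close to the projection to $F$. Also $\rho$ is homotopic to $\eta(\varepsilon)-\eta(0)$ through maps without zeros over $\partial D$. So $\zeta$ restricts to $z\times\kappa'$, where $\kappa'\ne0$ is the image of $\kappa$ under the isomorphism $\cH^{2n-1}(\partial D)\cong\cH^{2n}(D,\partial D)$.

At $s=t$, neither $\rho$ nor $m$ depends on $\alpha$. So $\zeta$ restricts to a class of the form $1\times z'$. By the K\"unneth formula, $z\times\kappa'=1\times z'$ forces $z$ to be a multiple of $1$.
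\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Since $e^n=0$ on $S^{2n-1}$, Proposition~\ref{fourierProp} gives $\ind\Sys(K)\le n$. For an $S^1$-space $X$ consider the Gysin sequence
\[
\cH^{j+1}(X)\xrightarrow{\ \pi_*\ }\cH^j_{S^1}(X)\xrightarrow{\ \cup e\ }\cH^{j+2}_{S^1}(X).
\]

(i)$\Rightarrow$(ii). For $X=S^{2n-1}$, the map $\pi_*$ sends the fundamental class to $\pm e^{n-1}$. By naturality and Proposition~\ref{fourierProp}, $\pi_*\kappa=\pm e^{n-1}\neq0$ on $\Sys(K)$.

(ii)$\Rightarrow$(iii). All $f_t$ are surjective, so by Proposition~\ref{chordProp} the body is cuts additive and $\Lambda_{v,h}=f_t^{-1}(Jv)$ for some $t$. By Lemma~\ref{valueLemma}, the systoles in this fiber have a common chord $w$, and taking their two arcs maps the fiber onto $M(w,t)\times M(-w,1-t)$. The fibers of this map are the convex sets $\mathcal T(\alpha\#\beta)$. Now apply Lemma~\ref{acyclicLemma} and the Vietoris--Begle theorem.

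(iii)$\Rightarrow$(iv). We follow the proof of \cite[Theorem 2]{HK25}. Let
\[
X=\{(\gamma,t)\in\Sys(K)\times[0,1]:\A(\gamma|_{[0,t]})=\tfrac12\}.
\]
The area $\A(\gamma|_{[0,t]})$ has derivative $\frac12\langle\gamma(t)-\gamma(0),-J\dg(t)\rangle\ge0$, so the fibers of $X\to\Sys(K)$ are intervals. Given $v$, choose $h$ with $a_1=\frac12$. By Lemmas~\ref{cutLemma} and~\ref{uniqueLemma}, the fiber of $(\gamma,t)\mapsto f_t(\gamma)$ over $Jv$ is a copy of $\Lambda_{v,h}$. Thus $X\to\Sys(K)$ and $X\to S^{2n-1}$ both induce isomorphisms. Moving $t$ to $\frac12$ shows that $f_{1/2}^*$ is an isomorphism, and hence so is $\ev^*$.

(iv)$\Rightarrow$(i). By the Gysin sequence, $\cup e$ is injective on $\cH^j_{S^1}(\Sys(K))$ for $0\le j\le2n-4$. So $e^{n-1}\ne0$.

The final assertion follows from (ii), since a map that misses a point of $\partial K$ is null-homotopic.
\end{proof}

\begin{remark}
Moving the origin inside $K$ only reparametrizes the systoles, continuously in $\gamma$ and preserving $\ev$. So by (ii) the choice of origin plays no role.
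\end{remark}

\begin{proof}[Proof of Theorem~\ref{T1}]
The first assertion is contained in Theorem~\ref{T2}. For \eqref{superadd} take $\F=\Z_2$. By definition,
\begin{equation}\label{ck}
c_k(K;\F)=\inf\{T:\ind Y_T\ge k\},\qquad Y_T=\Big\{\eta:\ \A(\eta)=1,\ \int_0^1L(\dot\eta)<T\Big\},
\end{equation}
where $\eta$ ranges over $W^{1,2}$ loops on $S^1$ with zero mean. This number is independent of the origin in $\mathrm{int}\,K$ (see \cite{Mat24}), so we may assume that $h=0$. Put $T=a_1+a_2$ and $t_*=a_1/T$. For $\eta\in Y_T$ and $t\in(0,1)$, let $\alpha,\beta$ be the arcs of $\eta$ on $[0,t]$ and $[t,1]$.

If $t$ lies between $t_*$ and $\frac12$, then $T\max(t,1-t)\le\max(a_1,a_2)\le1$. So if $\eta(t)=\eta(0)$, applying (C1) to $\alpha$ and $\beta$ would give $\A(\eta)\le\frac1T\int L(\dot\eta)<1$. Hence the chord maps $f_t$ are defined on $Y_T$ for these $t$.

If $\eta(t_*)-\eta(0)\in\R_{>0}Jv$, then (C1) and \eqref{closing} give
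\[
\A(\alpha)\le\frac{\Phi_K(\alpha)^2}{a_1}\le\frac1T\int L(\dot\alpha),\qquad
\A(\beta)\le\frac{\Phi_K(\beta)^2}{a_2}\le\frac1T\int L(\dot\beta),
\]
which is again impossible. So $f_{t_*}$ misses $Jv$, and $f_{1/2}:Y_T\to S^{2n-1}$ is null-homotopic.

The map $f_{1/2}$ is equivariant for $\Z_2\subset S^1$ acting antipodally on the sphere. Let $\xi\in\cH^1_{\Z_2}(Y_T)$ be the characteristic class of the action. For the sphere, the transfer $\cH^{2n-1}\to\cH^{2n-1}_{\Z_2}$ sends the fundamental class to the generator. By naturality, $\xi^{2n-1}=0$ on $Y_T$. By the Leray--Hirsch theorem for the circle bundle between the two Borel constructions, $\cH^*_{\Z_2}(Y_T)$ is a free module over $\cH^*_{S^1}(Y_T)$ with basis $1,\xi$, and $e$ acts as $\xi^2$. Thus $e^{n-1}=0$, so $\ind Y_T<n$ and $c_n(K;\Z_2)\ge T$.
\end{proof}

\section{From cuts additivity to Zoll}\label{S5}

Until the proof of Theorem~\ref{T4}, we assume that $K$ is cuts additive, so Lemma~\ref{valueLemma} applies. The function $u$ then solves a Hamilton--Jacobi equation both forward and backward in time. Such solutions are studied in \cite{BCJS}. Here they need not be $C^1$, but it will suffice to control the convex hull of their gradients.

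\begin{lemma}\label{subgradLemma}
Suppose that $u_t(w+y)\ge u_t(w)+\langle p,y\rangle+o(|y|)$, and put $x=\frac w2-Jp$. Then for every $\alpha\in M(w,t)$, the translate of $\alpha$ ending at $x$ is an orbit. In particular $H(x)=E(w,t)$. If $u_t$ is differentiable at $w$, then some periodic orbit has $\gamma(0)=x-w$ and $\gamma(t)=x$.
\end{lemma}

\begin{proof}
For $\zeta\in W^{1,2}$ with $\zeta(0)=0$, the derivative of $\A$ at $\alpha$ in the direction $\zeta$ is $\int\omega(\alpha-\frac w2,\dot\zeta)$. From $\Psi(\alpha+\varepsilon\zeta)\ge u_t(w+\varepsilon\zeta(t))$ we obtain
\[
\int L'(\dot\alpha;\dot\zeta)\ge\int\big\langle J(\alpha-\tfrac w2)+p,\dot\zeta\big\rangle ,
\]
where $L'$ is the one-sided directional derivative. Since $\dot\zeta$ is arbitrary, $J(\alpha-\frac w2)+p\in\partial L(\dot\alpha)=J\partial H^*(-J\dot\alpha)$ almost everywhere. So $\alpha-\frac w2-Jp$ is an orbit.

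If $u_t$ is differentiable at $w$, then $\nabla u_{1-t}(-w)=p$. The same argument for $\beta\in M(-w,1-t)$ gives an orbit from $x$ back to $x-w$.
\end{proof}

For $0<t\le\frac12$, let $Z(w,t)$ be the set of limits of $\frac{w_k}2-J\nabla u_{t_k}(w_k)$, where $(w_k,t_k)\to(w,t)$, $t_k\le\frac12$, and $u_{t_k}$ is differentiable at $w_k$.

\begin{proposition}\label{faceProp}
If $H=E(w,t)$ on the convex hull of $Z(w,t)$ for all $w$ and all $0<t\le\frac12$, then $K$ is generalized Zoll.
\end{proposition}

\begin{proof}
\textbf{Step 1: A continuous family of almost minimizers.}
Fix $0<\varepsilon\le1$. For each unit vector $w_0$ we construct a path $\sigma(w_0)$ on $[0,\frac12]$ from $0$ to $w_0$, depending continuously on $w_0$, with $\Psi(\sigma(w_0))\le u_{1/2}(w_0)+\varepsilon$.

By \eqref{coercive} there are constants $C_0,R$ such that every path on $[0,\frac12]$ from $0$ to a unit vector $w_0$, with $\Psi\le u_{1/2}(w_0)+1$, has $\int L\le C_0$ and stays in the ball $B_{R-1}$. Fix a small $\tau>0$, to be specified below, and put $\Omega=\overline{B}_R\times[\tau,\frac12]$.

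Let $u^\delta,E^\delta$ be the mollifications of $u,E$ in $w$ by an even kernel of radius $\delta$. Then $u^\delta$ is $C^1$ and $\partial_su^\delta=-E^\delta$. The point $x^\delta(w,s)=\frac w2-J\nabla u^\delta_s(w)$ is an average of points $\frac{w'}2-J\nabla u_s(w')$ with $|w'-w|\le\delta$. So if $(w_k,s_k)\to(w,s)$ in $\Omega$ and $\delta_k\to0$, the points $x^{\delta_k}(w_k,s_k)$ accumulate only in the convex hull of $Z(w,s)$. By the hypothesis and compactness, $H(x^\delta)-E^\delta\to0$ uniformly on $\Omega$.

Let $g$ be the gradient of the $\delta$-mollification of $H$. It is an average of subgradients at nearby points, so convexity of $H^*$ gives
\[
H(x)+H^*(g(x))\le\langle x,g(x)\rangle+o(1)
\]
as $\delta\to0$, uniformly on bounded sets. Solve $\dot\alpha=Jg(x^\delta(\alpha,s))$ backward from $\alpha(\frac12)=w_0$. The vector field is smooth in $\alpha$, with derivative continuous in $(\alpha,s)$. Since $\nabla u^\delta_s(w)=J(x^\delta-\frac w2)$, as long as $(\alpha(s),s)\in\Omega$ we have
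\[
\frac d{ds}u^\delta_s(\alpha(s))=-E^\delta+\langle x^\delta,g(x^\delta)\rangle-\tfrac12\omega(\alpha,\dot\alpha)\ge L(\dot\alpha)-\tfrac12\omega(\alpha,\dot\alpha)-o(1).
\]
Integrate from $s$ to $\frac12$. If $\delta$ is small enough, independently of $w_0$ and $s$, then for $\mu\in M(\alpha(s),s)$,
\[
\Psi(\mu\#\alpha|_{[s,1/2]})=u_s(\alpha(s))+\int_s^{1/2}\big(L(\dot\alpha)-\tfrac12\omega(\alpha,\dot\alpha)\big)\le u_{1/2}(w_0)+\tfrac\varepsilon2 .
\]
Thus $\alpha(s)\in B_{R-1}$, and the solution continues down to $s=\tau$.

For $s=\tau$, replace $\mu$ by the linear path with the same chord, and call the result $\sigma(w_0)$. It depends continuously on $w_0$. By Jensen's inequality $\int L$ does not increase. Moreover $|\A(\mu)|\le C\tau\int L(\dot\mu)\le CC_0\tau$, with $C$ depending only on $K$. So it suffices to have chosen $\tau\le\varepsilon/(2CC_0)$.

\smallskip
\textbf{Step 2: Passing to the limit.}
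Let $N_\varepsilon$ be the set of loops on $[0,1]$ with $\eta(0)=0$, $|\eta(\frac12)|=1$ and $\Psi(\eta)\le2\varepsilon$. It is $C^0$-compact, by \eqref{coercive} applied to each half. Since $u_{1/2}$ is odd, $w_0\mapsto\sigma(w_0)\#\sigma(-w_0)$ is a section of the map $N_\varepsilon\to S^{2n-1}$, $\eta\mapsto\eta(\frac12)$. So the fundamental class pulls back nontrivially to every $N_\varepsilon$. By continuity of cohomology, the same holds for $N_0=\bigcap N_\varepsilon$.

By (C2), the map $\gamma\mapsto(\gamma-\gamma(0))/|\gamma(\frac12)-\gamma(0)|$ sends $\Sys(K)$ onto $N_0$, with convex fibers. The Vietoris--Begle theorem gives $\kappa\neq0$, and Theorem~\ref{T2} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T3}]
By Theorem~\ref{T1}, it remains to verify the hypothesis of Proposition~\ref{faceProp} for a cuts additive $K$. By Lemma~\ref{subgradLemma} and compactness, each point of $Z(w,t)$ is $\gamma(t)$ for a periodic orbit $\gamma$ with $\gamma(t)-\gamma(0)=w$. We may assume that $w\neq0$.

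Suppose that $\partial K$ is $C^1$. Then $H$ and all orbits are $C^1$. For two such orbits $\gamma,\gamma'$, the loop $\gamma|_{[0,t]}\#\gamma'|_{[t,1]}$ is a translate of an orbit, so it is differentiable at $t$. Hence $\nabla H(\gamma(t))=\nabla H(\gamma'(t))$. So $H$ has the same value and the same gradient $q$ at all points of $Z(w,t)$, and $\langle q,x\rangle=2E(w,t)$ at each of them by homogeneity. By convexity, $H=E(w,t)$ on their convex hull.

Suppose that no systole consists of two sliding arcs. By Lemma~\ref{valueLemma}(a), either $\mathcal T(\alpha)$ is a point for all $\alpha\in M(w,t)$, or $\mathcal T(\beta)$ is a point for all $\beta\in M(-w,1-t)$. In the first case fix $\beta\in M(-w,1-t)$. For $\gamma$ as above, some translate of $\gamma|_{[0,t]}\#\beta$ is an orbit, and the translation must be zero. So $Z(w,t)$ lies in the convex set $\mathcal T(\beta)$, on which $H=E(w,t)$. In the second case the same holds with $w+\mathcal T(\alpha)$, for a fixed $\alpha$.

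Finally, if $K$ is strictly convex, then $H^*$ is differentiable and no arc slides.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T4}]
Theorem~\ref{T1} gives (a)$\Rightarrow$(b), and (b)$\Rightarrow$(c) is trivial. Since $K=-K$, we have $\Psi(-\alpha)=\Psi(\alpha)$. As in \cite{AK}, we close a path $\alpha$ on $[0,\frac12]$ to the loop $\alpha\#(-\alpha)$. This shows that $u_{1/2}\ge0$.

(c)$\Rightarrow$(d). Fix $v$ and take $h=0$. Then $a_1=a_2=\frac12$. Lemma~\ref{cutLemma} and \eqref{area} give an arc $\alpha$ of a systole on $[0,\frac12]$ with chord $\ell Jv$ and $\Psi(\alpha)=0$. Let $\eta$ be the translate of $\alpha\#(-\alpha)$ with $\eta(s+\frac12)=-\eta(s)$. The convex set $\mathcal T(\eta)$ is nonempty by (C2), and it is symmetric, so it contains $0$. Thus $\eta$ is a symmetric systole through $-\frac12\ell Jv$, and $v$ was arbitrary.

(d)$\Rightarrow$(a). For $0<t<\frac12$ define
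\[
U(w)=\sup_{w'}\big\{\tfrac12\omega(w,w')-u_{1/2-t}(w')\big\}.
\]
This function is convex, and $U\le u_t$ by \eqref{concat} and $u_{1/2}\ge0$.

Let $y\in\R^{2n}$. By (d) and scaling, there is a symmetric periodic orbit with $\gamma(0)=y$. Put $w=\gamma(t)-y$ and $w'=\gamma(\frac12)-\gamma(t)=-2y-w$. Since $\Psi(\gamma|_{[0,1/2]})=0$ by \eqref{orbitPsi}, we have $\frac12\omega(w,w')-u_{1/2-t}(w')=u_t(w)$. So $w'$ attains the supremum, and
\begin{equation}\label{symEq}
U(w)=u_t(w),\qquad p:=-\tfrac12Jw'=J(y+\tfrac w2)\in\partial U(w).
\end{equation}

Now let $U$ be differentiable at $w_0$, with gradient $p_0$, and choose $y$ so that $p_0=J(y+\frac{w_0}2)$. For $w,p$ as in \eqref{symEq} we get $p-p_0=\frac12J(w-w_0)$, so $\langle p-p_0,w-w_0\rangle=0$. This number is the sum of the two nonnegative quantities
\[
U(w_0)-U(w)-\langle p,w_0-w\rangle\qquad\text{and}\qquad U(w)-U(w_0)-\langle p_0,w-w_0\rangle .
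\]
Hence the first one vanishes, which means that $p\in\partial U(w_0)$. So $p=p_0$ and $w=w_0$.

The points $w_0$ are dense, so by compactness $f_t$ is surjective for $t<\frac12$. Surjectivity for $t=\frac12$ is (d), and for $t>\frac12$ it follows by passing to complementary arcs. By Proposition~\ref{chordProp}, $K$ is cuts additive.

By \eqref{symEq} and continuity, $u_t=U$ is convex for $t<\frac12$, and hence also for $t=\frac12$. Limits of gradients of these convex functions are subgradients, and so are their convex combinations. Thus every point of the convex hull of $Z(w,t)$ is $\frac w2-Jp$ with $p\in\partial u_t(w)$. Lemma~\ref{subgradLemma} and Proposition~\ref{faceProp} complete the proof.
\end{proof}

\section*{Appendix}

\begin{proof}[Proof of Proposition~\ref{pentProp}]
Take $P$ inscribed in the unit circle. By \cite{HKO},
\[
\ehzcap(P\times T)=2\cos\tfrac\pi{10}\,(1+\cos\tfrac\pi5)<3.5 .
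\]
Rotate the second factor back, so that the body is $\{(q,p)\in P\times P\}$ and, up to an overall sign, $\omega$ has primitive $\det(p,dq)$. On the facet where $p$ lies on a given edge, characteristics move $q$ parallel to that edge, in its counterclockwise direction. The same holds with $p$ and $q$ exchanged.

Let $m_k$, $k\in\Z_5$, be the midpoints of the edges in counterclockwise order. The polygon
\[
(m_0,m_1)\to(m_2,m_1)\to(m_2,m_3)\to(m_4,m_3)\to\cdots
\]
is a simple closed characteristic with ten sides. Its sides run through the interiors of facets. At each corner exactly two facets meet, and the characteristic direction of each is transverse to the other. So every closed characteristic through one of its points is an iterate of it. Its action is
\[
5\det(m_1,m_2-m_0)=10\cos^2\tfrac\pi5\,\sin\tfrac{2\pi}5>6 .
\]
Thus no systole passes through its points, and Theorem~\ref{T2} applies.
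\end{proof}

\begin{proof}[Proof of Proposition~\ref{QProp}]
We use the two ingredients of \cite{CT}. The first is a double covering $\R^4\setminus0\to T^*S^2\setminus S^2$ which preserves the Liouville forms. It intertwines $J$ with the lift of the antipodal map, and $\mathbf j$ with negation in the fibers. It maps each $\mathbf j$-complex line to a cotangent fiber by $z\mapsto z^2$, in linear coordinates. The second is Ivanov's inequality \cite{Iva}: a smooth reversible Finsler metric on $\R P^2$ has a noncontractible closed geodesic whose length $l$ satisfies $2l^2\le V$, where $V$ is the symplectic volume of the unit codisk bundle.

Fix $x\in\partial K$. Let $\chi\ge0$ be $2$-homogeneous, $Q$-invariant, smooth off the origin, positive at $x$, and supported in a small conical neighborhood of $Qx$. Let $K_k\to K$ be smooth $Q$-invariant convex bodies inside a ball $B_R$, with squared gauges $H_k$.

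On a $\mathbf j$-complex line, $H_k$ is a supremum of functions $r^{-2}\langle z,\nu\rangle^2$ with $|\nu|=1$ and $r\le R$. In the coordinate $\zeta=z^2$, each of these is $|\zeta|/(2r^2)$ plus a linear function. So $H_k-|z|^2/(2R^2)$ is convex on the cotangent fibers. Consequently, for all small $\varepsilon>0$, independently of $k$, the function $H_k+\varepsilon\chi$ descends to the dual norm of a smooth reversible Finsler metric on $\R P^2$.

Ivanov's geodesic lifts to a Hamiltonian trajectory of $H_k+\varepsilon\chi$ on the level $1$, with $\gamma(l)=\pm J\gamma(0)$. This trajectory is closed with action $\tau=4l$, and $\gamma(t+\frac\tau2)=-\gamma(t)$. The covering of the codisk bundle of $\R P^2$ has degree four, so
\[
\tau^2\le2\,\mathrm{Vol}\{H_k+\varepsilon\chi\le1\}.
\]
As $k\to\infty$, the right side tends to a number smaller than $2\,\mathrm{Vol}(K)=\ehzcap(K)^2$. So for large $k$ we have $\tau<\ehzcap(K_k)$, and $\gamma$ must meet the support of $\chi$.

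Let $\varepsilon\to0$ and $k\to\infty$ accordingly. The trajectories have bounded speed, and their periods are bounded away from $0$. By upper semicontinuity of subdifferentials, a subsequence converges to a symmetric closed characteristic on $\partial K$ of action at most $\ehzcap(K)$. This is a symmetric systole meeting the support of $\chi$. Shrinking the support gives a symmetric systole through a point of $Qx$. Up to orientation, $Q$ permutes the symmetric systoles, so one of them passes through $x$. Now apply Theorem~\ref{T4}.
\end{proof}

\end{document}
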